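\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{{\sf Im}\,}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{On simple closed curves whose curvature is a power of the distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This article gives a short, elementary proof of Berger's classification
of the simple closed planar curves with curvature $\kappa=ar^b$, where
$r$ is the distance from the origin. The key observation is that the
radial component of the unit tangent, as a function of the polar angle,
solves a Li\'enard equation with linear restoring force. A substitution
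due to Sabatini then expresses the relevant period as an integral whose
integrand is pointwise monotone in the amplitude. No integral transforms,
special functions, series expansions, or computer algebra are needed.
\end{abstract}

\noindent
{\small {\bf Keywords.} Planar curve, curvature, Jordan solution, net
winding, Li\'enard equation.}

\noindent
{\small {\bf MSC2020.} 34C05, 34C25, 53A04.}

\section{Introduction}\label{sec1}

Whether a planar curve with prescribed curvature closes up often is
decided by the period of an associated oscillator. Well-known instances
are the homothetic solutions of curvature flows \cite{AL,andrews} and
curves whose curvature depends on the distance $r$ from the origin
\cite{berger,singer}. The present article is concerned with the simple
closed, or {\em Jordan}, solutions of
\begin{equation}\label{eq11}
\kappa=ar^b\,,
\end{equation}
where $a>0$ and $b\in\R$. These were classified by Berger
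\cite[Thm.~5.6]{berger}: For $b\le3$ all of them are circles, whereas for
$b>3$ there are, modulo rotations, exactly $\lceil\sqrt{b+1}\,\rceil-2$
non-circular ones. The full statement is Theorem \ref{thm51} below. The
main difficulty lies in counting how often a certain period function
$\omega$, the {\em net winding}, attains the values
$\frac12,\frac13,\ldots$

Two ways of doing this are available. In \cite{berger}, $\omega$ is shown
to be monotone for $b\ge\frac32$ by determining the sign of an
exponential polynomial with eleven terms, in part with symbolic software.
A separate estimate covers $0<b\le\frac32$, and monotonicity for all
$b>0$ is left open as \cite[Conj.~5.1]{berger}. The second way comes from
convex geometry. For curves enclosing the origin, (\ref{eq11}) with $a=1$
is the case $(p,q)=(1,b+2)$ of the planar isotropic $L_p$ dual Minkowski
problem. Li and Wan \cite{LW} found the limits of, and dualities between,
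the period functions of that problem. Building on their work, Tao
\cite{tao} recently counted the solutions for all $(p,q)$, and
\cite[Thm.~3.2]{tao} implies Berger's conjecture. Tao's argument, the
simplest earlier one known to the author, passes to a dual pair of
exponents and computes the Laplace transform of the period as a quotient
of Gamma functions. It then uses an integral formula for $(\log\Gamma)''$
and a convexity inequality to invert the transform as a series of
positive convolution powers.

The proof given here is specific to (\ref{eq11}) but more direct. Along
any solution that is a polar graph, the radial component $w$ of the unit
tangent satisfies the Li\'enard equation
$$
w''-\frac{bw}{\sqrt{1-w^2}}\,w'+(b+1)w=0\,.
$$
In suitable polar coordinates $(\rho,\psi)$ on the phase plane of this
equation,
$$
\omega=\frac1\pi\int_0^\pi
\frac{\dd\psi}{1+\bigl(b-B(\rho\sin\psi)^2\bigr)\sin^2\psi}\,,
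$$
where $B$ is increasing for $b>0$, with $B(0)=0$. Since orbits are
nested, a larger orbit has a larger integrand, and so $\omega$ is
monotone. Setting $\rho=0$ yields the threshold $1/\sqrt{b+1}$. The
coordinates are those introduced by Sabatini \cite{sabatini} to study
periods of general Li\'enard equations. What appears to be new is the
reduction of (\ref{eq11}) to an equation of this type, together with the
one-line estimate that makes $\psi$ an admissible variable on every orbit
in question. No result of \cite{berger,LW,sabatini,tao} is used.

\subsubsection*{Organization and notation}

Section \ref{sec2} derives the Li\'enard equation and defines $\omega$.
Section \ref{sec3} settles the case $b<0$ and, for $b>0$, characterizes
Jordan solutions in terms of $\omega$. Section \ref{sec4} proves that
$\omega$ is monotone, and Section \ref{sec5} deduces the classification.

The plane is identified with $\C$. The words {\em increasing\/} and
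{\em decreasing\/} are meant strictly, and $\lceil x\rceil$ is the least
integer $\ge x$. An oriented smooth curve $\cC$ with arc length
parametrization $c=c(t)$ has unit tangent $\dot c=e^{i\vartheta}$ and
curvature $\kappa=\dot\vartheta$; its trace is denoted $[\cC]$. It is a
{\bf solution} of (\ref{eq11}) if $\kappa=a|c|^b$ wherever $c\ne0$, so
solutions may pass through the origin. A solution is a {\bf Jordan
solution} if, for some $L>0$, the path $c$ is $L$-periodic and one-to-one
on $[0,L[$.\footnote{In \cite{berger}, a Jordan solution is a maximal
solution whose trace is homeomorphic to a circle. Every such curve is
covered here: Being locally one-to-one and defined on an open interval,
$c$ runs monotonically around its trace and overlaps itself along an arc.
As $|\dot c|=1$, it extends to a periodic path as above.}

Besides basic facts about ODEs, three textbook results are used. The
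total curvature of a smooth simple closed curve is $2\pi$ if the curve is
oriented counter-clockwise, and $-2\pi$ otherwise. Such a curve bounds a
convex region if its curvature does not change sign; for both facts see
\cite[Sec.~5.7]{doCarmo}. Finally, Wirtinger's inequality
\cite[Thm.~257]{HLP} gives $\int_I(w')^2\ge\int_Iw^2$ whenever $w$ is
smooth and vanishes at both ends of an interval $I$ of length at most
$\pi$.

\section{An auxiliary Li\'enard equation}\label{sec2}

A {\bf polar graph} is a curve $\theta\mapsto r(\theta)e^{i\theta}$, with
$r$ smooth and positive, oriented by increasing $\theta$. Define
$\varphi\in\;]-\frac12\pi,\frac12\pi[$ by $\tan\varphi=r'/r$. Then
$$
(re^{i\theta})'=\frac{r}{\cos\varphi}\,ie^{i(\theta-\varphi)}\,,
$$
so $\vartheta=\theta-\varphi+\frac12\pi$ and
$\kappa=(1-\varphi')\cos\varphi/r$. Thus a polar graph solves
(\ref{eq11}) if and only if
\begin{equation}\label{eq21}
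r'=r\tan\varphi\,,\qquad \varphi'=1-\frac{ar^{b+1}}{\cos\varphi}\,.
\end{equation}
The variable $r$ can be eliminated as follows.

\begin{lem}\label{lem21}
Let $(r,\varphi)$ solve {\rm(\ref{eq21})}, and let $w=\sin\varphi$. Then
\begin{equation}\label{eq22}
w'=\sqrt{1-w^2}-ar^{b+1}\,,
\end{equation}
and, with $g(x)=bx/\sqrt{1-x^2}$,
\begin{equation}\label{eq23}
w''-g(w)w'+(b+1)w=0\,.
\end{equation}
\end{lem}

\begin{proof}
Multiplying the second equation in (\ref{eq21}) by $\cos\varphi$ gives
(\ref{eq22}). Differentiate once more and use
$ar^{b+1}=\cos\varphi-w'$ to obtain
\[
w''=-w'\tan\varphi-(b+1)(\cos\varphi-w')\tan\varphi
=bw'\tan\varphi-(b+1)w\,.\qedhere
\]
\end{proof}

The next lemma describes the solutions of (\ref{eq21}) that matter when
$b>0$.

\begin{lem}\label{lem22}
Let $a=1$, $b>0$, and $0<s<1$. The solution of {\rm(\ref{eq21})} with
$r(0)=s$, $\varphi(0)=0$ is periodic, with minimal period $2\Theta>0$,
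say, and
\begin{equation}\label{eq24}
\cos\varphi=\frac{r^{b+1}}{b+2}+\frac hr\,,\qquad\mbox{where }\;
h=s-\frac{s^{b+2}}{b+2}>0\,.
\end{equation}
Moreover, $\varphi>0$ on $]0,\Theta[$ and $\varphi(\Theta)=0$. The
function $r$ is even, and on $[0,\Theta]$ it increases from $s$ to a
number $s^*>1$.
\end{lem}

\begin{proof}
By (\ref{eq21}), $(r\cos\varphi)'=r^{b+1}r'$, which proves (\ref{eq24}).
As a function of $r>0$, the right-hand side of the first equation in
(\ref{eq24}) is positive, strictly convex, and tends to $\infty$ as
$r\to\infty$. It equals $1$ at $r=s$, and is less than $1$ at $r=1$
because $h<1-1/(b+2)$. Hence it is less than $1$ precisely on an interval
$]s,s^*[$ with $s^*>1$. Thus (\ref{eq24}) defines a simple closed curve
in the phase space of (\ref{eq21}) that meets $\{\varphi=0\}$ only in
$(s,0)$ and $(s^*,0)$. This curve avoids the sole equilibrium $(1,0)$,
and so is a periodic orbit. Since
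$\bigl(r(-\theta),-\varphi(-\theta)\bigr)$ solves the same initial value
problem, $r$ is even and $\varphi$ is odd. The two zeros of $\varphi$ in
$[0,2\Theta[$ therefore are $0$ and $\Theta$. The remaining claims follow
from $\varphi'(0)=1-s^{b+1}>0$.
\end{proof}

In the setting of Lemma \ref{lem22}, denote the polar graph of $r$ by
$\cC_s$. It is the solution of $\kappa=r^b$ that starts at $s$ with unit
tangent $i$. Its {\bf net winding} is its total curvature over one period
of $(r,\varphi)$, divided by $2\pi$, that is,
$$
\omega(s)=\frac1{2\pi}\int_0^{2\Theta}(1-\varphi')\,\dd\theta
=\frac{\Theta}{\pi}\,.
$$
Also, let
$$
\OO_b=\bigl\{0<s<1:\omega(s)=1/n\mbox{ for some integer }n\ge2\bigr\}\,.
$$
In \cite{berger}, where the phase variable is $z=re^{-i\varphi}$ and time
is arc length, these three objects are denoted $\cC_{f_b,s}$,
$\omega_{f_b}(s)$, and $\OO_{f_b}$, respectively.

\section{Characterizing Jordan solutions}\label{sec3}

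The following observation serves two purposes: It places the origin
inside every Jordan solution, and it will rule out the value $\omega=1$.
The identity behind it is familiar from the classical proof of the
four-vertex theorem \cite[Sec.~1.7]{doCarmo}.

\begin{lem}\label{lem31}
Let $b\ne0$, and let $\cC$ be a Jordan solution of {\rm(\ref{eq11})}.
\begin{enumerate}
\item[\rm(i)] For every line through $0$, there are two distinct points
of $[\cC]$ that are mirror images of each other in that line.
\item[\rm(ii)] $\cC$ is the polar graph of a $2\pi$-periodic function; in
particular, it is oriented counter-clockwise.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\kappa$ is continuous, $0\in[\cC]$ is possible only if $b>0$, and
$\kappa=a|c|^b\ge0$ holds everywhere. Hence $\cC$ is oriented
counter-clockwise and bounds a convex region.

To prove (i), rotate so that the line is the imaginary axis. Let
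$[y_0,y_1]$ be the range of $\ii c$. For $y_0<y<y_1$, let $p(y)$ and
$q(y)$ be the left and the right end, respectively, of the horizontal
chord at height $y$. The curve ascends through the points $q(y)$ and
descends through the points $p(y)$, so
$$
0=\int_0^L\dot\vartheta\sin\vartheta\,\dd t=\oint_{\cC}\kappa\,\dd y
=a\int_{y_0}^{y_1}\bigl(|q(y)|^b-|p(y)|^b\bigr)\,\dd y\,.
$$
By continuity, $|p(y)|=|q(y)|$ for some $y_0<y<y_1$, and these two points
are as required.

By (i), $[\cC]$ has points strictly on both sides of every line through
$0$. Hence $0$ is an interior point of the convex region, and lies on no
tangent of $\cC$. This proves (ii).
\end{proof}

Negative exponents now are easily dealt with.

\begin{lem}\label{lem32}
If $b<0$ then every Jordan solution of {\rm(\ref{eq11})} is a circle
centered at $0$.
\end{lem}

\begin{proof}
Suppose the $2\pi$-periodic function $r$ from Lemma \ref{lem31}(ii) is
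not constant. Then $w$, which has the sign of $r'$, attains both signs,
so some component $I$ of $\{w\ne0\}$ has length at most $\pi$. Multiply
(\ref{eq23}) by $w$ and integrate over $I$. As $w$ vanishes at both ends,
$\int_Iwg(w)w'=0$, and hence
$$
\int_I(w')^2=(b+1)\int_Iw^2<\int_Iw^2\,.
$$
This contradicts Wirtinger's inequality.
\end{proof}

For positive exponents, the problem reduces to finding $\OO_b$.

\begin{lem}\label{lem33}
Let $b>0$. Modulo rotations, the Jordan solutions of $\kappa=r^b$ are
precisely the counter-clockwise oriented unit circle and the curves
$\cC_s$ with $s\in\OO_b$. The latter are non-circular, and no two of them
differ by a rotation about $0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem31}(ii), a Jordan solution $\cC$ corresponds to a
$2\pi$-periodic solution of (\ref{eq21}). After a rotation, $r$ attains
its minimal value $s$ at $\theta=0$. Then $\varphi(0)=0$ and
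$0\le r''(0)=s(1-s^{b+1})$, so $s\le1$. If $s=1$ then $r\equiv1$. If
$s<1$ then $\cC=\cC_s$, and $2\pi$ is a multiple of the minimal period
$2\pi\omega(s)$, that is, $\omega(s)=1/n$ for some $n\in\N$. Suppose that
$n=1$. Then $r$ is even and increasing on $[0,\pi]$, so any two distinct
points of $[\cC]$ with equal modulus are complex conjugates. This
contradicts Lemma \ref{lem31}(i), applied to the imaginary axis. Hence
$s\in\OO_b$.

Conversely, if $s\in\OO_b$ then $\cC_s$ is the polar graph of a
$2\pi$-periodic function, and hence a Jordan solution. Its curvature is
not constant, and its distance from $0$ equals $s$.
\end{proof}

\section{Monotone net winding}\label{sec4}

Throughout this section, $a=1$ and $b>0$. The following lemma is the core
of the article.

\begin{lem}\label{lem41}
The function $\omega$ is continuous and decreasing on $]0,1[$, with
$\omega(1-)=1/\sqrt{b+1}$.
\end{lem}

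\begin{proof}
With $g$ as in Lemma \ref{lem21}, let $B(x)=\int_0^1ug(ux)\,\dd u$ for
$|x|<1$. Like $g$, the function $B$ is smooth, increasing, and vanishes
at $0$. Integration by parts yields
\begin{equation}\label{eq41}
x\,\frac{\dd B}{\dd x}(x)+2B(x)=g(x)\,;
\end{equation}
in particular, $0\le2B\le g$ on $[0,1[$.

Fix $0<s<1$, and consider $w=\sin\varphi$ along $\cC_s$ for
$0\le\theta\le\Theta$. Write $B$ for $B(w)$ and, following
\cite{sabatini}, let $v=w'-Bw$. By (\ref{eq41}), $(Bw)'=(g(w)-B)w'$, and
so (\ref{eq23}) gives $v'=Bw'-(b+1)w$. Thus
\begin{equation}\label{eq42}
w'=Bw+v\,,\qquad v'=Bv-(b+1-B^2)w\,.
\end{equation}
By Lemma \ref{lem22} and (\ref{eq22}), the point $v+iw$ starts at
$1-s^{b+1}>0$, moves through the open upper half-plane, and ends at
$1-(s^*)^{b+1}<0$. Hence $v+iw=\rho e^{i\psi}$ with smooth functions
$\rho>0$ and $\psi$, where $\psi(0)=0$ and $\psi(\Theta)=\pi$.

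It will first be shown that $\psi'>0$. Since $w'<\sqrt{1-w^2}$ by
(\ref{eq22}), and since $0\le2Bw\le g(w)w$,
$$
2Bww'\le g(w)w\sqrt{1-w^2}=bw^2\,.
$$
Together with (\ref{eq42}), this yields
\begin{align*}
\rho^2\psi'=vw'-wv'&=v^2+(b+1-B^2)w^2\\
&=(w')^2-2Bww'+(b+1)w^2\ge(w')^2+w^2>0\,.
\end{align*}
Thus $\rho$ is a function of $\psi\in[0,\pi]$, henceforth denoted
$\rho_s$. In polar coordinates, (\ref{eq42}) reads
\begin{align}
\psi'&=D(\psi,\rho):=1+(b-B^2)\sin^2\psi\,,\label{eq43}\\
\frac{\dd\rho}{\dd\psi}&=
\rho\,\frac{B-(b-B^2)\sin\psi\cos\psi}{D(\psi,\rho)}\,,\label{eq44}
\end{align}
where $B=B(\rho\sin\psi)$. From (\ref{eq43}) it follows that
\begin{equation}\label{eq45}
\omega(s)=\frac{\Theta}{\pi}=\frac1\pi\int_0^\pi
\frac{\dd\psi}{1+\bigl(b-B(\rho_s(\psi)\sin\psi)^2\bigr)\sin^2\psi}\,.
\end{equation}

Now let $s$ vary. The scalar ODE (\ref{eq44}) does not involve $s$, and
it is smooth on the open set of all $(\psi,\rho)\in\R^2$ with
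$|\rho\sin\psi|<1$ and $D(\psi,\rho)>0$. In this set, $\rho_s$ is the
solution on $[0,\pi]$ with $\rho_s(0)=1-s^{b+1}$. The same is true for
$s=1$, with $\rho_1:\equiv0$. Since different solutions do not meet,
$$
\rho_{s_1}(\psi)>\rho_{s_2}(\psi)>0\qquad
\forall\,0<s_1<s_2<1\,,\;0\le\psi\le\pi\,.
$$
As $B^2$ is increasing on $[0,1[$, the positive integrand in (\ref{eq45})
is decreasing in $s$ for every $0<\psi<\pi$, and hence so is $\omega$.
Finally, $\rho_s$ depends continuously on $s\in\;]0,1]$, uniformly in
$\psi$. Therefore $\omega$ is continuous, and
\[
\omega(1-)=\frac1\pi\int_0^\pi\frac{\dd\psi}{1+b\sin^2\psi}
=\frac1{\sqrt{b+1}}\,.\qedhere
\]
\end{proof}

\begin{rem}\label{rem42}
(i) The monotonicity in Lemma \ref{lem41} is the statement of
\cite[Conj.~5.1]{berger}.

(ii) With $w'$ in place of $v$, the angular velocity would contain the
term $-g(w)\sin\psi\cos\psi$, which changes sign. Condition (\ref{eq41})
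makes the two diagonal coefficients in (\ref{eq42}) equal. They then
cancel from $\psi'$, and only the square $B^2$ remains.
\end{rem}

At the other end of $]0,1[$, a lower bound suffices.

\begin{lem}\label{lem43}
For all sufficiently small $s>0$, $\omega(s)>\frac12$.
\end{lem}

\begin{proof}
Recall that $\varphi(0)=\varphi(\Theta)=0$, and that
$\cos\varphi>r^{b+1}/(b+2)$ by (\ref{eq24}). With (\ref{eq21}),
therefore,
\begin{align*}
\pi\omega(s)=\int_0^\Theta(1-\varphi')\,\dd\theta
=\int_s^{s^*}\frac{r^b\,\dd r}{\sin\varphi}
&\ge\int_s^{s^*}\frac{r^b\,\dd r}{\sqrt{1-r^{2b+2}/(b+2)^2}}\\
&=\frac{b+2}{b+1}\left[\arcsin\frac{r^{b+1}}{b+2}\right]_{r=s}^{r=s^*}.
\end{align*}
Here $(s^*)^{b+1}/(b+2)=1-h/s^*$, with $0<h/s^*<s$. As $s\to0$, the lower
bound thus tends to $\frac12\pi(b+2)/(b+1)>\frac12\pi$.
\end{proof}

\section{The classification}\label{sec5}

The preceding lemmas combine to give \cite[Thm.~5.6]{berger}.

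\begin{theorem}\label{thm51}
Let $a>0$ and $b\in\R$. Every Jordan solution $\cC$ of $\kappa=ar^b$ is
oriented counter-clockwise, and its trace is as follows.
\begin{enumerate}
\item[\rm(i)] For $b\le3$ with $b\ne-1,0$, it is the circle
$\{|z|=a^{-1/(b+1)}\}$.
\item[\rm(ii)] For $b=-1$, it is a circle centered at $0$, and
necessarily $a=1$.
\item[\rm(iii)] For $b=0$, it is a circle of radius $1/a$.
\item[\rm(iv)] For $b>3$, it either is the circle $\{|z|=a^{-1/(b+1)}\}$,
or else is non-circular and equals $a^{-1/(b+1)}e^{i\alpha}[\cC_s]$ for
some $\alpha\in\R$ and exactly one $s\in\OO_b$. The set $\OO_b$ has
exactly $\lceil\sqrt{b+1}\,\rceil-2$ elements.
\end{enumerate}
Conversely, each of these curves, oriented counter-clockwise, is a Jordan
solution.
\end{theorem}

\begin{proof}
If $b=0$ then $\kappa\equiv a$, so the Jordan solutions are the
counter-clockwise oriented circles of radius $1/a$. For $b\ne0$ the
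orientation is given by Lemma \ref{lem31}. The counter-clockwise oriented
circle $\{|z|=R\}$ is a solution if and only if $aR^{b+1}=1$. Together
with Lemma \ref{lem32}, this proves all claims for $b<0$.

Let $b>0$. After a dilation by the factor $a^{1/(b+1)}$, it may be
assumed that $a=1$. By Lemma \ref{lem33}, it only remains to count the
elements of $\OO_b$. By Lemmas \ref{lem41} and \ref{lem43}, $\omega$ maps
$]0,1[$ bijectively onto $]1/\sqrt{b+1},\omega(0+)[$, and
$\omega(0+)>\frac12$. For an integer $n\ge2$, the equation
$\omega(s)=1/n$ therefore has exactly one solution if $n<\sqrt{b+1}$, and
none otherwise. Hence $\OO_b$ has $\lceil\sqrt{b+1}\,\rceil-2$ elements;
in particular, it is empty for $0<b\le3$.
\end{proof}

\begin{rem}
Reversing the orientation changes the sign of $\kappa$, so Theorem
\ref{thm51} also settles the case $a<0$. For $a=0$ there are no Jordan
solutions.
\end{rem}

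\end{document}
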